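\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}

\title{A short proof of the generalized Tur\'an theorem\\ for disjoint cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,K_s,tK_r)$ be the maximum number of $s$-cliques in an $n$-vertex graph without $t$ vertex-disjoint $r$-cliques. In 2023 Gerbner proved that if $tr>s\ge r$ and $n$ is large, then the join of a complete graph and a Tur\'an graph attains this maximum. We give a short proof that relies only on the classical theorems of Hall and Zykov and needs neither shifting nor a stability argument. It gives an explicit threshold on $n$, and it also proves Gerbner's asymptotic result for hypergraphs.
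\end{abstract}

\section{Introduction}

Let $T(n,k)$ be the complete $k$-partite graph on $n$ vertices whose parts differ in order by at most one. By Tur\'an's theorem \cite{T}, it has the most edges among the $K_{k+1}$-free graphs of order $n$. We write $tF$ for $t$ vertex-disjoint copies of $F$, and $G+G'$ for the join of $G$ and $G'$, that is, their disjoint union together with all the edges between them. Moon \cite{moon} proved that for large $n$, the graph $K_{t-1}+T(n-t+1,r-1)$ has the most edges among the $tK_r$-free graphs of order $n$.

In generalized Tur\'an problems, studied systematically since the work of Alon and Shikhelman \cite{AS}, one maximizes the number $\cN(H,G)$ of copies of a graph $H$ in $G$. The maximum over the $F$-free graphs $G$ of order $n$ is denoted by $\ex(n,H,F)$. We will need the oldest result of this kind.

\begin{thm}[Zykov \cite{zykov}]\label{zyk}
A $K_{k+1}$-free graph on at most $n$ vertices contains at most $\cN(K_j,T(n,k))$ copies of $K_j$, for every $j$.
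\end{thm}

We let $T(n,0)$ be the graph with no vertices, and put $\cN(K_0,G)=1$ for every $G$. Then Theorem \ref{zyk} holds trivially if $k=0$ or $j=0$.

The order of magnitude of $\ex(n,K_s,tK_r)$ was found by Gerbner, Methuku and Vizer \cite{gmv}. Exact results were obtained by Wang \cite{wang} for $r=2$, and, when $n$ is large, by Gerbner and Patk\'os \cite{gp} for $t=2$ and by Zhang, Chen, Gy\H ori and Zhu \cite{zcgz} for $s=r$. Gerbner \cite{ger} settled the whole range $tr>s\ge r\ge 2$. Throughout the paper $r,s,t$ are integers in this range, so $t\ge 2$, and we put
\[
x=\left\lceil \frac{tr-s}{t-1}\right\rceil-1,\qquad m=t(r-x)-1.
\]

\begin{thm}[Gerbner \cite{ger}]\label{main}
If $n$ is sufficiently large, then
\[
\ex(n,K_s,tK_r)=\cN(K_s,K_m+T(n-m,x)).
\]
\end{thm}

The question also makes sense for $p$-uniform hypergraphs ($p$-graphs). Let $K_r^p$ be the complete $p$-graph of order $r$. Liu and Wang \cite{LW} determined $\ex(n,K_s^p,tK_r^p)$ for $p=r$ and large $n$, and Gerbner \cite{ger} found the asymptotics for general $p$ in terms of another extremal problem.

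Our aim is a simpler proof of Theorem \ref{main}. Its outline comes from \cite{LW} and \cite{ger}: find a bounded set that contains all but at most $x$ vertices of each $s$-clique, consider its subsets of large degree, and show that in an extremal graph they cover a set $C$ of exactly $m$ vertices. Claim \ref{extend} below and the way we use it also follow these papers. We depart from \cite{ger} at three points.

\begin{itemize}
\item To pass from $C$ to the exact result, \cite{ger} shows that the common neighborhood of $C$ has order $n-o(n)$, estimates the number of cliques at the exceptional vertices with a stability lemma, and then replaces these vertices. We omit all of this, and apply Zykov's theorem separately to the common neighborhood of each large enough \emph{subset} of $C$. These bounds add up to exactly the required number (Lemma \ref{count}). This extends the last step of \cite{zcgz}, where $s=r$ and Zykov's theorem applies to the whole graph outside $C$.
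\item In \cite{ger} the bounded set is obtained from an auxiliary graph and a covering statement for hypergraphs. Here it is the union of fewer than $t$ greedily chosen $s$-cliques (Lemma \ref{greedy}).
\item To find $C$, \cite{ger} quotes a theorem of Liu and Wang \cite{LW}, which is proved by shifting, together with its case of equality. We prove what is needed by exchanging one element in a largest matching (Lemma \ref{swap}).
\end{itemize}

The proof works for every $n>n_0:=tr\,2^{ts}(2r)^r$, and it carries over to hypergraphs. A \emph{clique} of a $p$-graph is a vertex set all of whose $p$-subsets are hyperedges; in particular, every set of fewer than $p$ vertices is a clique. The join of two $p$-graphs is their disjoint union together with all the $p$-sets meeting both.

\begin{thm}\label{hyper}
Let $2\le p\le r$. If $x\ge p$, let $\cT$ maximize the number of $x$-cliques among the $K_{x+1}^p$-free $p$-graphs of order $n-m$. Then
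\[
\ex(n,K_s^p,tK_r^p)=\cN(K_s^p,K_m^p+\cT)+O(n^{x-1}).
\]
If $x<p$ and $n>n_0$, then $\ex(n,K_s^p,tK_r^p)=\sum_{j=0}^x\binom{m}{s-j}\binom{n-m}{j}$. In both cases the order of magnitude is $n^x$.
\end{thm}

This is the asymptotic theorem of \cite{ger} with a more precise error term. The case $x<p$ is stated separately because $\cT$ has no hyperedges when $x=p-1$ and does not exist when $x<p-1$. We do not discuss the results of \cite{ger} on counting graphs other than cliques.

\section{Proofs}

Put $a=r-x$ and $q=s-x$, so that $m=ta-1$. The definition of $x$ says that $(t-1)x<tr-s\le (t-1)(x+1)$. Hence $0\le x<r$, and $ta-q=tr-s-(t-1)x$ lies between $1$ and $t-1$. It follows that
\begin{equation}\label{par}
1\le a\le q\le m,\qquad q>t(a-1),\qquad s-r=q-a\ge (t-1)(a-1).
\end{equation}

A set $W$ of at least $m$ vertices is a \emph{core} of a graph $G$ if every $s$-clique of $G$ has at most $x$ vertices outside $W$. For $P\subseteq W$, let $d_W(P)$ be the number of $s$-cliques $S$ with $S\cap W=P$. If $W$ is a core, then $d_W(P)=0$ unless $q\le |P|\le s$. Finally, let $N_j=\cN(K_j,T(n-m,x))$.

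Our first lemma reduces Theorem \ref{main} to finding a core of order $m$.

\begin{lemma}\label{count}
Let $W$ be a core of an $n$-vertex graph $G$ and let $0\le j\le x$. Then $d_W(P)\le N_j$ for every $(s-j)$-subset $P$ of $W$. In particular, if $|W|=m$, then
\[
\cN(K_s,G)\le \sum_{j=0}^x\binom{m}{s-j}N_j=\cN(K_s,K_m+T(n-m,x)).
\]
\end{lemma}

\begin{proof}
We may assume that $P$ is a clique. Let $G_P$ be the graph induced by the common neighbors of $P$ outside $W$. It has at most $n-m$ vertices, and $d_W(P)=\cN(K_j,G_P)$. An $(x+1)$-clique of $G_P$ together with $q-1$ vertices of $P$ would be an $s$-clique with $x+1$ vertices outside $W$. Thus $G_P$ is $K_{x+1}$-free, and Theorem \ref{zyk} gives $d_W(P)\le N_j$. The second statement follows by summing over $P$.
\end{proof}

A core of bounded order is easy to find.

\begin{lemma}\label{greedy}
Every $tK_r$-free graph on at least $ts$ vertices has a core of order $ts$.
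\end{lemma}

\begin{proof}
Choose $s$-cliques $S_1,S_2,\dots$ for as long as possible, each with at least $x+1$ vertices outside the union of the earlier ones. Suppose that we reach $S_t$. By \eqref{par}, any $k\ge 1$ of the sets $S_1,\dots,S_t$ cover at least
\[
s+(k-1)(x+1)=kr+(s-r)-(k-1)(a-1)\ge kr
\]
vertices. Hall's theorem \cite{hall} says that a finite list of sets has distinct representatives if, for every $\ell$, any $\ell$ of the sets cover at least $\ell$ elements. Applied to the list containing $r$ copies of each of $S_1,\dots,S_t$, it gives pairwise disjoint $r$-subsets of $S_1,\dots,S_t$. These form a $tK_r$, a contradiction.

So the process stops with fewer than $t$ cliques, and every $s$-clique has at most $x$ vertices outside their union. As $ts\ge m$, any set of $ts$ vertices containing this union is a core.
\end{proof}

The next lemma will let us shrink the core. Given a family $\cQ$ of sets, we call an $a$-element set a \emph{block} if it is contained in a member of $\cQ$.

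\begin{lemma}\label{swap}
Let $\cQ$ be a finite family of $q$-sets whose union has at least $ta$ elements. Then there are $t$ pairwise disjoint blocks.
\end{lemma}

\begin{proof}
This is obvious if $a=1$, so let $a\ge 2$. Fix $Q\in\cQ$. Take pairwise disjoint blocks $A_1,\dots,A_k$ with $k$ as large as possible, and let $U$ be the set of elements of $\bigcup\cQ$ that they leave uncovered. Among all such choices, take one that maximizes $|U\cap Q|$.

Suppose that $k<t$. Then $|U|\ge a$. Since $U$ contains no block, each member of $\cQ$ has at most $a-1$ elements in $U$. In particular, there is an element $v\in U\setminus Q$; let $Q'\in\cQ$ contain $v$. Each of $Q$ and $Q'$ contains at least $q-(a-1)>(t-1)(a-1)\ge k(a-1)$ of the $ka$ covered elements, so each misses fewer than $k$ of them. Therefore, for some $i$ we have
\[
|A_i\setminus Q|+|A_i\setminus Q'|\le 1.
\]
If $A_i\not\subseteq Q'$, let $u$ be the only element of $A_i\setminus Q'$. Otherwise let $u$ be any element of $A_i\cap Q$, which is non-empty as $a\ge 2$. In both cases $u\in Q$ and $A_i\setminus\{u\}\subseteq Q'$. Replacing $A_i$ by the block $(A_i\setminus\{u\})\cup\{v\}\subseteq Q'$ increases $|U\cap Q|$, a contradiction.
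\end{proof}

We can now prove Theorem \ref{main} in the following explicit form.

\begin{theorem*}
If $n>n_0=tr\,2^{ts}(2r)^r$, then $\ex(n,K_s,tK_r)=\cN(K_s,K_m+T(n-m,x))$.
\end{theorem*}

\begin{proof}
Each $r$-clique of $K_m+T(n-m,x)$ uses at least $a$ of the $ta-1$ vertices of $K_m$, so this graph is $tK_r$-free. This gives the lower bound (if $x=0$, we add $n-m$ isolated vertices).

Let $G$ be an $n$-vertex $tK_r$-free graph with $\ex(n,K_s,tK_r)$ copies of $K_s$. By Lemma \ref{count}, it suffices to find a core of order $m$ in $G$. Put $D=trn^{x-1}$. Since $m+x<tr\le n/2$, each of the $x$ parts of $T(n-m,x)$ has at least $n/(2r)$ vertices. Using also the lower bound and $n>n_0$, we obtain
\begin{equation}\label{low}
\cN(K_s,G)\ge\binom{m}{q}N_x\qquad\text{and}\qquad N_x\ge \left(\frac{n}{2r}\right)^x>2^{ts}D.
\end{equation}

Let $W$ be a core of order $ts$, given by Lemma \ref{greedy}, and let $\cQ$ consist of the $q$-sets $Q\subseteq W$ with $d_W(Q)>D$. Every other subset $P$ of $W$ has $d_W(P)\le D$, because $d_W(P)=0$ if $|P|<q$ and $d_W(P)\le n^{x-1}$ if $|P|>q$. By Lemma \ref{count} and \eqref{low},
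\[
\binom{m}{q}N_x\le \cN(K_s,G)\le |\cQ|N_x+2^{ts}D<(|\cQ|+1)N_x.
\]
Hence $|\cQ|\ge\binom{m}{q}$. From now on, blocks are taken with respect to this family $\cQ$.

\begin{clm}\label{extend}
Let $k\le t$. If a set $R$ of at most $r$ vertices avoids $k$ pairwise disjoint blocks, then $G-R$ contains $kK_r$.
\end{clm}

\begin{proof}
Let the blocks be $A_1,\dots,A_k$, with $A_i\subseteq Q_i\in\cQ$. For $i=1,\dots,k$ in turn, we choose an $x$-set $X_i$ outside $W$ such that $Q_i\cup X_i$ is a clique. There are more than $D=trn^{x-1}$ candidates for $X_i$, and each vertex lies in at most $n^{x-1}$ of them. So we can choose $X_i$ to avoid $R\cup X_1\cup\dots\cup X_{i-1}$, a set of at most $tr$ vertices. The sets $A_i\cup X_i$ are then pairwise disjoint $r$-cliques of $G-R$.
\end{proof}

The claim with $R=\emptyset$ shows that there are no $t$ pairwise disjoint blocks. By Lemma \ref{swap}, the set $C=\bigcup\cQ$ has at most $ta-1=m$ vertices. Since $|\cQ|\ge\binom{m}{q}$ and $1\le q\le m$, we must have $|C|=m$, and $\cQ$ consists of all the $q$-subsets of $C$. In particular, every $a$-subset of $C$ is a block.

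Suppose that some $s$-clique has $x+1$ vertices outside $C$. As $x+1\le r\le s$, these vertices lie in an $r$-clique $R$, and $|R\cap C|\le a-1$. Then $C\setminus R$ has at least $(t-1)a$ vertices, so it contains $t-1$ pairwise disjoint blocks. By the claim, $G-R$ contains $(t-1)K_r$, which forms a $tK_r$ with $R$, a contradiction. Thus $C$ is a core of order $m$, as required.
\end{proof}

It remains to adapt the argument to hypergraphs.

\begin{proof}[Proof of Theorem \ref{hyper}]
Define cores and $d_W$ for $p$-graphs exactly as for graphs, and let $n>n_0$. Apart from \eqref{low} and the bound $d_W(P)\le N_j$ of Lemma \ref{count}, the only property of graphs used in proving the upper bound is that subsets of cliques are cliques, and this holds in $p$-graphs too. We will redefine the numbers $N_j$ so that \eqref{low} and the bound $d_W(P)\le N_j$ hold for an extremal $p$-graph $G$. The same proof then gives
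\begin{equation}\label{up}
\ex(n,K_s^p,tK_r^p)\le\sum_{j=0}^x\binom{m}{s-j}N_j.
\end{equation}

If $x<p$, put $N_j=\binom{n-m}{j}$. The bound $d_W(P)\le N_j$ is trivial, and $N_x$ is at least as large as before. Fix an $m$-set $C$ of vertices, and take as hyperedges all the $p$-sets with at most $x$ vertices outside $C$. As $x+1\le p$, a set of at least $p$ vertices is a clique if and only if it has at most $x$ vertices outside $C$. So every $r$-clique has at least $a$ vertices in $C$, this $p$-graph is $tK_r^p$-free, and its number of $s$-cliques is the right-hand side of \eqref{up}. This proves \eqref{low} and shows that \eqref{up} holds with equality.

If $x\ge p$, let $N_j$ be the maximum number of $j$-cliques in a $K_{x+1}^p$-free $p$-graph of order $n-m$. In the proof of Lemma \ref{count}, let $G_P$ be the $p$-graph on $V(G)\setminus W$ whose hyperedges are the $p$-sets $e$ such that $P\cup e$ is a clique of $G$. Let $X\subseteq V(G)\setminus W$. If $P\cup X$ is a clique of $G$, then $X$ is a clique of $G_P$. The converse holds when $|X|\ge p$, since then every $p$-subset of $P\cup X$ lies in $P\cup e$ for some $p$-subset $e$ of $X$. Thus $G_P$ is again $K_{x+1}^p$-free, and $d_W(P)\le N_j$.

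The $p$-cliques of $T(n-m,x)$ form a $K_{x+1}^p$-free $p$-graph, so $N_x$ is at least as large as in the graph case. Moreover, $K_m^p+\cT$ has at least $\binom{m}{q}N_x$ cliques of order $s$, and it is $tK_r^p$-free because each of its $r$-cliques has at least $a$ vertices in $K_m^p$. So \eqref{low} holds, and \eqref{up} yields
\[
\binom{m}{q}N_x\le \cN(K_s^p,K_m^p+\cT)\le \ex(n,K_s^p,tK_r^p)\le \binom{m}{q}N_x+O(n^{x-1}).
\]
In both cases $N_x=\Theta(n^x)$, which gives the order of magnitude.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon, C. Shikhelman, Many $T$ copies in $H$-free graphs, \textit{J. Combin. Theory Ser. B} \textbf{121} (2016), 146--172.

\bibitem{ger} D. Gerbner, Generalized Tur\'an results for disjoint cliques, arXiv:2303.15964 (2023).

\bibitem{gmv} D. Gerbner, A. Methuku, M. Vizer, Generalized Tur\'an problems for disjoint copies of graphs, \textit{Discrete Math.} \textbf{342} (2019), 3130--3141.

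\bibitem{gp} D. Gerbner, B. Patk\'os, Generalized Tur\'an results for intersecting cliques, \textit{Discrete Math.} \textbf{347} (2024), 113710.

\bibitem{hall} P. Hall, On representatives of subsets, \textit{J. London Math. Soc.} \textbf{10} (1935), 26--30.

\bibitem{LW} E. L. L. Liu, J. Wang, The maximum number of cliques in hypergraphs without large matchings, \textit{Electron. J. Combin.} \textbf{27} (2020); arXiv:2005.01080.

\bibitem{moon} J. W. Moon, On independent complete subgraphs in a graph, \textit{Canad. J. Math.} \textbf{20} (1968), 95--102.

\bibitem{T} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \textit{Mat. Fiz. Lapok} \textbf{48} (1941), 436--452.

\bibitem{wang} J. Wang, The shifting method and generalized Tur\'an number of matchings, \textit{European J. Combin.} \textbf{85} (2020), 103057.

\bibitem{zcgz} F. Zhang, Y. Chen, E. Gy\H ori, X. Zhu, Maximum cliques in a graph without disjoint given subgraph, \textit{Discrete Math.} \textbf{347} (2024), 113863.

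\bibitem{zykov} A. A. Zykov, On some properties of linear complexes (in Russian), \textit{Mat. Sbornik} \textbf{24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
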